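\documentclass[reqno,11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Pol}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\ft}{\mathfrak t}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bX}{\mathbf X}
\DeclareMathOperator{\artanh}{artanh}
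\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Steklov, corners and cusps:\\ Eigenvalue asymptotics for curvilinear polygons\\ with angles in $[0,2\pi]$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Steklov eigenvalue asymptotics of Levitin, Parnovski, Polterovich and Sher beyond Lipschitz polygons, to the closed range of angles $[0,2\pi]$. Slits, inward cusps and outward cusps are allowed, under regularity conditions satisfied by every semianalytic domain. Whenever the spectrum is discrete, the $m$-th eigenvalue approaches the $m$-th quasi-eigenvalue at a power rate. An outward cusp behaves as a corner whose angle depends on the frequency and which lengthens the adjacent sides. For a cusp of order $\gamma\in(1,2)$ the exponent in our error estimate is optimal, and Weyl's law acquires a positive second term of order $\lambda^{1-1/\gamma}$. The proof compares quadratic forms directly, so the enumeration of the eigenvalues comes together with their location.
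\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Preliminaries}
Let $\Omega$ be a bounded planar domain with piecewise smooth boundary of finite length $|\partial\Omega|$. We understand the Steklov problem
\[
\Delta u=0\quad\text{in }\Omega,\qquad \partial_nu=\lambda u\quad\text{on }\partial\Omega
\]
variationally. Its eigenvalues $0=\lambda_1\le\lambda_2\le\dots$ are the min-max values of $\int_\Omega|\nabla u|^2/\int_{\partial\Omega}u^2$ over functions for which both integrals are finite, and the spectrum is discrete when $\lambda_m\to\infty$. The counting function $N(\lambda)=\#\{m:\lambda_m<\lambda\}$ is the \emph{index}, that is, the maximal dimension of a negative subspace, of the form
\[
Q_\lambda[u]=\int_\Omega|\nabla u|^2-\lambda\int_{\partial\Omega}u^2 .
\]

For a smooth simply connected domain the eigenvalues approach a doubled arithmetic progression faster than any power \cite{Ro,Ed}. Corners change this picture. Levitin, Parnovski, Polterovich and Sher \cite[Theorem 1.4]{LPPS} proved that for a curvilinear polygon with smooth sides and angles in $(0,\pi)$,
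\begin{equation}\label{eq:LPPS}
\lambda_m=\sigma_m+O(m^{-\eps})
\end{equation}
for some $\eps>0$, where the \emph{quasi-eigenvalues} $\sigma_m$ are determined by the angles and the side lengths. Galkowski, Malagutti and Wang \cite[Theorem 1.3]{GMW} recently proved \eqref{eq:LPPS} for all Lipschitz polygons with smooth sides, that is, for angles in $(0,2\pi)$, and for every $\eps<1$. They also obtained higher order corrections.

Much less is known for the angles $0$ and $2\pi$. Nazarov and Taskinen \cite{NT} showed that an outward cusp of width $s^\gamma$ leaves the spectrum discrete if $\gamma<2$ and not if $\gamma\ge2$. Karpukhin, Lagac\'e and Polterovich \cite{KLP} established the leading term of Weyl's law for inward cusps and for outward cusps with $\gamma<2$. The formulae of \cite{LPPS} do not suggest what should replace \eqref{eq:LPPS} at an outward cusp, because an angle $\alpha$ enters them through the sine and cosine of $\pi^2/(2\alpha)$, which have no limit as $\alpha\to0$.

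\subsection{Curvilinear polygons with cusps}
For functions of a small variable $s>0$ we write $F=\cO(g)$ if $|(s\partial_s)^kF|\le C_kg$ for all $k\ge0$.

\begin{definition}\label{def:polygon}
A \emph{generalised curvilinear polygon} is a bounded simply connected domain $\Pol\subset\mathbb C$ whose boundary consists of $n\ge1$ sides of lengths $\ell_j$, joining vertices $V_{j-1}$ and $V_j$ (with $V_0=V_n$) and smooth away from them. The boundary is taken with respect to the inner distance, so both banks of a slit are counted. We impose two conditions.
\begin{itemize}
\item[(i)] The curvatures of the two sides at $V_j$ are $\cO(s^{\beta_j-1})$ for some $\beta_j\in(0,1]$, where $s$ is the arc length from $V_j$. In particular there is an interior angle $\alpha_j\in[0,2\pi]$.
\item[(ii)] If $\alpha_j=0$, choose one of the two sides, and let $2d_j(s)$ be the distance from it to the other side along the inner normal. Then $d_j=\cO(d_j)$ and $sd_j'\ge d_j$.
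\end{itemize}
We call $V_j$ a \emph{corner} if $\alpha_j\in(0,2\pi]$ and a \emph{cusp} if $\alpha_j=0$. A cusp has \emph{order} $\gamma_j$ if $d_j=c_js^{\gamma_j}(1+\cO(s^{\beta_j}))$ with $c_j>0$. To corners we assign $\gamma_j=1$.
\end{definition}

Condition (i) implies $d_j\le Cs^{1+\beta_j}$. Sides that are smooth up to the vertices have $\beta_j=1$. By Puiseux's theorem, every bounded simply connected semianalytic domain, for instance one bounded by algebraic arcs, satisfies Definition \ref{def:polygon}, and each of its cusps has an order.

\subsection{Main results}
In Section \ref{sec:defs} we attach two phases $\theta_j^\pm$ to each vertex and use them to define the quasi-eigenvalues $\sigma_m$. At a corner the phases are constants, and for angles in $(0,\pi)$ we recover the quasi-eigenvalues of \cite{LPPS}. At a cusp they depend on the frequency. Put $\varrho_j(\lambda)=1/\lambda$ at a corner, define $\varrho_j(\lambda)$ by $d_j(\varrho_j)=1/\lambda$ at a cusp, and let
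\[
\cE(\lambda)=\max_j\varrho_j(\lambda)^{\beta_j}.
\]

\begin{theorem}\label{thm:main}
The Steklov spectrum of a generalised curvilinear polygon is discrete if and only if $d_j(s)/s^2\to\infty$ as $s\to0$ at every cusp. In this case, for every $\eps>0$,
\[
\lambda_m=\sigma_m+O\bigl(\lambda_m^{\eps}\,\cE(\lambda_m)\bigr)\qquad\text{as }m\to\infty .
\]
\end{theorem}

In the discrete case $\varrho_j(\lambda)\le\lambda^{-1/2}$ for large $\lambda$, so the error always decays as a power of $\lambda_m$. When the cusps have orders, the phases are elementary integrals (Proposition \ref{prop:phases}) and we obtain the following.

\begin{corollary}\label{cor:power}
Suppose that each cusp has an order $\gamma_j<2$, and let $\eps_0=\min_j\beta_j/\gamma_j$. Then $\lambda_m=\sigma_m+O(m^{-\eps})$ for every $\eps<\eps_0$. Moreover,
\[
N(\lambda)=\frac{|\partial\Pol|}{\pi}\lambda+\sum_{\alpha_j=0}\frac{A^+_{\gamma_j}-A^-_{\gamma_j}}{\pi c_j^{1/\gamma_j}}\,\lambda^{1-1/\gamma_j}\bigl(1+O(\lambda^{-\beta_j/\gamma_j})\bigr)+O(1),
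\]
where
\[
A^+_\gamma=\int_0^1(\artanh y)^{1/\gamma}y^{1/\gamma-2}\,\dd y,\qquad
A^-_\gamma=\int_0^1(\artanh y)^{1/\gamma}y^{-1/\gamma}\,\dd y .
\]
\end{corollary}

Since $A_\gamma^+>A_\gamma^-$ for $1<\gamma<2$, the spectrum of such a polygon detects the presence of a cusp and determines the largest order.

\begin{proposition}\label{prop:sharp}
Let $1<\gamma<2$ and $0<\beta\le\gamma-1$. There is a one-gon whose vertex is a cusp with these parameters, and a choice of side in Definition \ref{def:polygon}(ii), such that $\limsup m^{\beta/\gamma}|\lambda_m-\sigma_m|>0$.
\end{proposition}

For Lipschitz polygons with smooth sides Corollary \ref{cor:power} gives $\eps_0=1$. This is the first estimate of \cite[Theorem 1.3]{GMW}, with a different proof. The new cases are the angles $0$ and $2\pi$ and sides whose curvature blows up at a vertex. The criterion for discreteness is a mild extension of \cite{NT}.

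\subsection{Examples}
\begin{example}[Cardioid]
The cardioid $r=1+\cos\varphi$ has perimeter $8$ and one vertex, with $\alpha=2\pi$ and $\beta=1/2$. For every $\eps<1/2$,
\[
\lambda_{2m}=\frac{\pi m}4-\frac\pi{32}+O(m^{-\eps}),\qquad \lambda_{2m+1}=\frac{\pi m}4+\frac\pi{32}+O(m^{-\eps}).
\]
\end{example}

\begin{example}[Astroid]
The domain $|x|^{2/3}+|y|^{2/3}<1$ has four sides of length $3/2$ and four cusps with $\beta=1/2$ and $d=(2s/3)^{3/2}(1+\cO(s))$. Write $A^\pm=A^\pm_{3/2}$. Up to $O(m^{-\eps})$, for every $\eps<1/3$, the large eigenvalues are the roots of the four equations
\[
\sin\Bigl(\tfrac32\sigma+\tfrac32(A^+-A^-)\sigma^{1/3}\Bigr)=\cos\frac{\pi q}2\,\cos\Bigl(\tfrac32(A^++A^-)\sigma^{1/3}\Bigr),\qquad q=0,1,2,3 .
\]
\end{example}

\subsection{Plan of the paper and further directions}
We cut the polygon into pieces in such a way that neighbouring pieces share a single number, the amplitude of the surface wave. Each piece is then trapped between two intervals of almost equal lengths. Section \ref{sec:defs} defines the quasi-eigenvalues and makes this comparison precise. Section \ref{sec:reduction} reduces the problem in a strip to one dimension. Sections \ref{sec:cusp} and \ref{sec:sector} treat cusps and corners, and Section \ref{sec:proofs} assembles the pieces.

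Several ingredients are borrowed. The quantum graph and the even--odd splitting at a vertex come from \cite{LPPS}, and the solutions in a sector are those of Peters \cite{Pe}. Projection onto the lowest transversal mode is the Born--Oppenheimer method, used for Robin eigenvalues on peaks in \cite{KP} and, together with truncated sectors, on polygons in \cite{KOP}. The phase integrals are familiar from the theory of water waves over a gently sloping bottom \cite{Fr,Ke}.

\begin{remark}
The proof never uses connectedness of the boundary. For several boundary components, the quasi-eigenvalue counting functions of the components are added. Thus Theorem \ref{thm:main} applies to all bounded semianalytic planar domains without isolated boundary points.
\end{remark}

\begin{remark}
We do not remove the factor $\lambda_m^\eps$, and we do not treat cusps that violate Definition \ref{def:polygon}(ii). Proposition \ref{prop:sharp} concerns the quasi-eigenvalues defined here. It does not exclude finer formulae that involve the curvature near a cusp.
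\end{remark}

\section{Quasi-eigenvalues. Definitions and further statements}\label{sec:defs}

Until Section \ref{sec:proofs} we assume that $d_j/s^2\to\infty$ at every cusp. We omit the index $j$ when dealing with one vertex, and fix a small $s_0>0$.

\subsection{Vertex phases}
For $p\ge0$ consider the form
\[
q_p[\varphi]=\int_0^1\varphi_y^2\,\dd y-p\,\varphi(0)^2
\]
on $H^+=H^1(0,1)$ (the \emph{even} case) and on $H^-=\{\varphi\in H^+:\varphi(1)=0\}$ (the \emph{odd} case). Denote its lowest eigenvalue in $L^2(0,1)$ by $-K^\pm(p)$, so that
\[
\sqrt{K^+}\tanh\sqrt{K^+}=p,\qquad \sqrt{K^-}\coth\sqrt{K^-}=p .
\]
The functions $K^\pm$ are smooth, $\partial_pK^\pm\asymp1+p$, $K^+=p+O(p^2)$ near $0$, and $K^-(1)=0$. As $p\to\infty$ we have $K^\pm=p^2+O(\e^{-p})$, together with derivatives.

At a cusp introduce the variable $t$ by $\dd t=\dd s/d(s)$, and denote $t$-derivatives by dots. The tip is at $t=-\infty$, and $|t|=o(1/s)$. Consider the equation
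\begin{equation}\label{eq:ode}
\ddot f+K^\pm(p)f=0,\qquad p=\sigma d(s).
\end{equation}
Since $|t|\int_{-\infty}^tp\,\dd t=\sigma s|t|\to0$, Hardy's inequality shows that $\int_{-\infty}^Tpf^2$ is compact with respect to $f(T)^2+\int_{-\infty}^T\dot f^2$. Hence \eqref{eq:ode} has, up to a factor, exactly one solution with $\dot f\in L^2$ near $-\infty$. This is the \emph{principal} solution. It has a finite number $Z$ of zeros in $(-\infty,t)$, and its \emph{Pr\"ufer angle} at $t$ is the number $\Phi^\pm\in(\pi Z,\pi Z+\pi]$ with $\cot\Phi^\pm=\dot f/(pf)$.

\begin{definition}
The phases of a vertex are
\[
\theta^\pm=\frac\pi4\pm\frac{\pi^2}{4\alpha}\quad\text{at a corner},\qquad \theta^\pm(\sigma)=\Phi^\pm\big|_{s=s_0}-\sigma s_0\quad\text{at a cusp}.
\]
\end{definition}

Let $k^\pm=\sqrt{\max(K^\pm(\sigma d),0)}\,/d$ and $I^\pm(\sigma)=\int_0^{s_0}(k^\pm-\sigma)\,\dd s$.

\begin{proposition}\label{prop:phases}
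At any cusp, $\theta^-=\frac\pi4+I^-+O(\varrho(\sigma)^\beta)$. At a cusp of order $\gamma$,
\[
\theta^+=\frac\pi4-\frac{\pi\nu}2+I^++O(\sigma^{1/\gamma-1})+o(\sigma^{-\beta/\gamma}),\qquad \nu=\frac{\gamma-1}{2-\gamma},
\]
where the constant in the $O$-term depends only on $c$ and $\gamma$.
\end{proposition}

This is proved in Section \ref{sec:cusp}. If $d=cs^\gamma(1+O(s^b))$, then integrating by parts and substituting $y=\tanh(k^\pm d)$ gives
\begin{equation}\label{eq:I}
I^\pm(\sigma)=\pm A_\gamma^\pm\,c^{-1/\gamma}\sigma^{1-1/\gamma}\bigl(1+O(\sigma^{-b/\gamma})\bigr).
\end{equation}
As $A_1^\pm=\pi^2/8$, the choice $\gamma=1$, $c=\alpha/2$ formally returns the phases of a corner.

\subsection{Quasi-eigenvalues}
For $\bmu\in\R^n$ and $\bX\in\R_+^n$ consider the cyclic graph with edges of lengths $X_j$. Let $\cN(\bmu,\bX)$ be the index of the form $\sum_j\int(F'^2-F^2)$ on edgewise $H^1$ functions satisfying
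\begin{equation}\label{eq:match}
\sin(\mu_j/2)\,F(V_j+0)=\cos(\mu_j/2)\,F(V_j-0).
\end{equation}
The kernel of this form consists of the solutions of $F''+F=0$ that satisfy \eqref{eq:match} and
\begin{equation}\label{eq:match2}
\cos(\mu_j/2)\,F'(V_j+0)=\sin(\mu_j/2)\,F'(V_j-0).
\end{equation}
By \cite[Theorems 2.16 and 2.24]{LPPS}, the kernel is nontrivial exactly when
\begin{equation}\label{eq:secular}
\sum_{\zeta\in\{\pm1\}^n,\ \zeta_1=1}\cos(\zeta\cdot\bX)\prod_{j:\ \zeta_j\ne\zeta_{j+1}}\cos\mu_j=\prod_{j=1}^n\sin\mu_j,\qquad \zeta_{n+1}=\zeta_1 .
\end{equation}

\begin{definition}\label{def:quasi}
For large $\sigma$ put
\[
\mu_j(\sigma)=\theta_j^+-\theta_j^-,\qquad e_j(\sigma)=\frac{\theta_j^++\theta_j^-}2-\frac\pi4,\qquad X_j(\sigma)=\sigma\ell_j+e_{j-1}+e_j,
\]
and $N^q(\sigma)=\cN(\bmu(\sigma),\bX(\sigma))$. For large $m$, the \emph{quasi-eigenvalue} $\sigma_m$ is the infimum of the $\sigma$ with $N^q(\sigma)\ge m$.
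\end{definition}

At a corner $\mu_j=\pi^2/(2\alpha_j)$ and $e_j=0$, so by \cite[Theorem 2.24]{LPPS} this extends the original definition. We shall see in subsection \ref{ss:graph} that $N^q$ is nondecreasing and that the $\sigma_m$ are precisely the large roots of \eqref{eq:secular}.

\subsection{Comparison of quadratic forms}
A \emph{block} $\cB=(H,Q,\ft)$ consists of a real vector space $H$, a quadratic form $Q$, and a linear map $\ft:H\to\R^k$ whose components are called \emph{terminals}. Blocks are glued by adding their forms on the subspace where the terminals agree. We write $\cB\preceq\cB'$ if, whichever block is glued to both, the index obtained with $\cB$ is at most the index obtained with $\cB'$. This relation is transitive and is preserved under gluing. Blocks related in both directions are \emph{equivalent}. There are two ways to verify the relation.
\begin{itemize}
\item[(A)] If a linear map $\iota:H\to H'$ satisfies $\ft'\iota=\ft$ and $Q'[\iota u]\le Q[u]$, then $\cB\preceq\cB'$.
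\item[(B)] Suppose that $\ft$ is onto and that $\ker\ft$ has a $Q$-orthogonal complement. This is so if $Q$ is a coercive plus a compact form and is nondegenerate on $\ker\ft$. On the complement $Q$ defines a form $S$ on $\R^k$, the Schur complement. The index of any gluing depends only on $S$ and on the \emph{Dirichlet index}, the index of $Q$ on $\ker\ft$. If two such blocks have the same Dirichlet index and $S\ge S'$, then $\cB\preceq\cB'$.
\end{itemize}

The \emph{edge} of length $X$ is the form $\int_0^X(F'^2-F^2)$ with terminals $F(0),F(X)$. The \emph{stub} of length $X$ is the same form restricted to $F(0)=0$, with terminal $F(X)$. Both increase with $X$, by (A) and dilation. For $X\notin\pi\Z$ the stub has Dirichlet index $\lfloor X/\pi\rfloor$ and $S=\cot X$. We say that a block \emph{has length} $X+O(\delta)$ if it lies between the edges, or the stubs, of lengths $X\mp C\delta$. Lengths add when blocks are glued end to end.

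By (B) and Sturm's oscillation theorem, a block $\int_{-\infty}^T(\dot f^2-Kf^2)$ with terminal $\sqrt p\,f(T)$ is equivalent to the stub whose length is its Pr\"ufer angle $\Phi$, provided $\Phi\notin\pi\Z$. Perturbing $K$ near $T$ shows that it always lies between the stubs of lengths $\Phi\mp\delta$, for every $\delta>0$.

\begin{lemma}\label{lem:edge}
Let $X\ge1$ and $|\epsilon_1(x)|\le1/2$, and let $\delta=\int_0^X(|\epsilon_1|+|\epsilon_2|)\,\dd x+|\epsilon_3|+|\epsilon_4|$ be small. Then the block
\[
\int_0^X\bigl((1+\epsilon_1)F'^2-(1+\epsilon_2)F^2\bigr)\dd x+\epsilon_3F(0)^2+\epsilon_4F(X)^2
\]
with terminals $F(0),F(X)$ has length $X+O(\delta)$.
\end{lemma}
\begin{proof}
Cut the interval into pieces of lengths $l\in[1,2]$, and let $\delta_i$ be their shares of $\delta$. An edge of length $l$ has Dirichlet index zero. Its Schur complement has fixed eigenvectors and eigenvalues $-\tan(l/2)$, $\cot(l/2)$, whose derivatives in $l$ are at most $-1/2$. By Gr\"onwall's inequality, the perturbed piece also has Dirichlet index zero, and its Schur complement differs by $O(\delta_i)$. By (B) it has length $l+O(\delta_i)$.
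\end{proof}

The next lemma turns a crude bound for a large perturbation into a linear bound for a small one.

\begin{lemma}\label{lem:linear}
Let $H$ be a Hilbert space, $\ft\ne0$ a bounded functional, and $Q$, $P\ge0$ bounded forms. Suppose that for $|\tau|\le1$ the form $Q_\tau=Q+\tau P$ is coercive plus compact, and that $P[u]>0$ for every $u\ne0$ in the kernel of $Q_\tau|_{\ker\ft}$. Suppose also that $Q_{\pm1}$ lie between the stubs of lengths $\Phi\mp\delta$, where $\dist(\Phi,\pi\Z)\ge\pi/4$ and $\delta\le\pi/8$. Then, for $|\tau|\le1/2$, the block $Q_\tau$ is equivalent to a stub of length $\Phi(\tau)$, with $|\Phi(\tau)-\Phi(0)|\le C|\tau|\delta$ and $C$ absolute.
\end{lemma}
\begin{proof}
All $Q_\tau$ have the same Dirichlet index. For $|\tau|<1$ they are nondegenerate on $\ker\ft$, since otherwise decreasing $\tau$ would raise this index. Let $G_\tau$ be the inverse of $Q_\tau$ on $\ker\ft$, extended by zero. Let $u_\tau$ be $Q_\tau$-orthogonal to $\ker\ft$ with $\ft u_\tau=1$, and put $S(\tau)=Q_\tau[u_\tau]=\cot\Phi(\tau)$. Then
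\[
S'=P[u_\tau],\qquad S''=-2\langle G_\tau Pu_\tau,Pu_\tau\rangle .
\]
As $Q_\tau+xP$ is invertible on $\ker\ft$ for $|x|<1-|\tau|$, the self-adjoint operator $P^{1/2}G_\tau P^{1/2}$ has norm at most $(1-|\tau|)^{-1}$. Thus $|S''|\le4S'$ on $[-\frac12,\frac12]$, and there $S'\le C\bigl(S(\frac12)-S(-\frac12)\bigr)\le C\delta$.
\end{proof}

\subsection{An auxiliary quantum graph}\label{ss:graph}
Take $n$ edges of lengths $Y_j>\pi/2$ in cyclic order. At the $j$-th junction place two stubs of lengths $\Phi_j^\pm>0$, whose terminals are required to equal $(F_{\rm out}\pm F_{\rm in})/\sqrt2$. Here $F_{\rm out}$ and $F_{\rm in}$ are the terminals of the outgoing and incoming edges. Call the resulting form $\Gamma$.

\begin{lemma}\label{lem:graph}
Let $\mu_j=\Phi_j^+-\Phi_j^-$, $e_j=\frac12(\Phi_j^++\Phi_j^-)-\frac\pi4$ and $X_j=Y_j+e_{j-1}+e_j$. Then $\Gamma$ has index $\cN(\bmu,\bX)$, and its kernel is isomorphic to that of the form defining $\cN$.
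\end{lemma}
\begin{proof}
Prolong each edge by $e_j$ at the $j$-th junction, and let $x$ be the distance from the new endpoint. An element of $\ker\Gamma$ equals
\[
c_+\sin\bigl(x+\tfrac\pi4+\tfrac{\mu_j}2\bigr)\pm c_-\sin\bigl(x+\tfrac\pi4-\tfrac{\mu_j}2\bigr)
\]
on the outgoing ($+$) and incoming ($-$) edges. Shift the argument on every edge by $\pi/4$ in the direction of the cycle. The outgoing value and derivative become $(c_++c_-)\cos\frac{\mu_j}2$ and $(c_--c_+)\sin\frac{\mu_j}2$. The incoming ones become $(c_++c_-)\sin\frac{\mu_j}2$ and $(c_--c_+)\cos\frac{\mu_j}2$. This is the general solution of \eqref{eq:match} and \eqref{eq:match2}, so the kernels are isomorphic.

Both indices are locally constant where the kernel is trivial. Now increase all $Y_j$ at unit rate. After rescaling the edges to fixed length, both forms decrease, with negative derivative on their kernels. Hence both indices jump at isolated points, by the dimension of the kernel. Their difference is therefore constant on the convex set of parameters. For $\Phi_j^+=3\pi/4$ and $\Phi_j^-=\pi/4$, a pair of stubs is equivalent to an edge of length $\pi/2$, by (B). Both forms then reduce to the circle of length $\sum X_j$, so the difference is zero.
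\end{proof}

Thus $N^q(\sigma)$ is the index of $\Gamma$ with $Y_j=\sigma(\ell_j-2s_0)$ and $\Phi_j^\pm=\sigma s_0+\theta_j^\pm(\sigma)$. For large $\sigma$ all these lengths have $\sigma$-derivatives bounded below by a positive constant. Only cusps require an argument. Put $A^2=pf^2+\dot f^2/p$ at $s_0$. Green's formula for \eqref{eq:ode} gives
\[
\partial_\sigma\Phi^\pm=A^{-2}\int_0^{s_0}(\partial_pK^\pm)f^2\,\dd s+O(\sigma^{-1}).
\]
The integrand is nonnegative, and on $[s_0/2,s_0]$ we have $f=Ap^{-1/2}(\sin(\sigma s+{\rm const})+o(1))$. So $\partial_\sigma\Phi^\pm\ge s_0/2-o(1)$.

It follows that $N^q$ is nondecreasing and jumps exactly at the roots of \eqref{eq:secular}. It also follows that, for $0\le\delta\le1$,
\begin{equation}\label{eq:stab}
N^q(\sigma-C\delta)\le\cN(\bmu(\sigma),\bX(\sigma)-\delta)\le\cN(\bmu(\sigma),\bX(\sigma)+\delta)\le N^q(\sigma+C\delta),
\end{equation}
where $\delta$ is added to every component. For the same reason, changing the phases by $O(\delta)$ moves the quasi-eigenvalues by $O(\delta)$.

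\section{Reduction to one dimension}\label{sec:reduction}

\subsection{Coordinates}
At a corner put $a=\alpha/2\in(0,\pi]$ and $d(s)=as$. At every vertex let $\dd t=\dd s/d(s)$ and $\eta=s^{\beta-1}d(s)$. After a reflection we may assume that the chosen side $z(s)$ has the domain on its left.

\begin{lemma}\label{lem:chart}
A punctured neighbourhood of a vertex has a chart $Z(t,y)$, $t<t_0$, $0\le y\le2$, such that
\[
|(\partial_t+\ii\partial_y)Z|\le C\eta\min(y,2-y)^2|\dot Z| .
\]
On $y=0$ we have $|\dot Z|=d$. On $y=2$ we have $|\dot Z|=d$ at a corner and $|\dot Z|=d(1+\cO(\eta))$ at a cusp.
\end{lemma}
\begin{proof}
For a curve $z(t)$ define
\begin{equation}\label{eq:ext}
\hat z(t,y)=z+\ii y\dot z-\tfrac12y^2\ddot z,\qquad\text{so that}\qquad(\partial_t+\ii\partial_y)\hat z=-\tfrac12y^2\dddot z .
\end{equation}
Given parametrisations $z_0,z_1$ of two curves, we join $\hat z_0(t,y)$ to $\hat z_1(t,y-2)$ by a fixed cutoff in $y$, equal to $1$ near $y=0$ and to $0$ near $y=2$.

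At a corner, take for $z_0,z_1$ the logarithms of the two sides, with $s=\e^{at}$. After a rigid motion they are $at+\cO(s^\beta)$ and $at+2\ii a+\cO(s^\beta)$. The joined map is $a(t+\ii y)+\cO(s^\beta)$, and we let $Z$ be its exponential.

At a cusp let $h=d'\asymp d/s$, so that $h^2\le C\eta$ and each $t$-derivative gains a factor $h$. For $z_0=z$ we have
\[
\dot z=dz',\qquad \ddot z=dd'z'+\cO(d\eta),\qquad \dddot z=\cO(d\eta).
\]
The other side is $z_*(s)=z+2\ii dz'$, and $z_*'=z'+\cO(h)$. Parametrise it by $z_1=z_*(s-2dd')$. Then
\[
z_1=z+2\ii dz'-2dd'z'+\cO(dh^2)=\hat z_0(t,2)+\cO(d\eta).
\]
Re-expanding $\hat z_0$ about $y=2$ and using \eqref{eq:ext}, we get $\hat z_1(t,y-2)-\hat z_0(t,y)=\cO(d\eta)$. Also $\dddot z_1=\cO(d\eta)$ and $|\dot z_1|=d\,|1+2\ii d'|+\cO(d\eta)=d(1+\cO(\eta))$. Let $Z$ be the joined map. In the coordinates $(t,y)\mapsto z+\ii y\dot z$ of the cusp, $Z$ preserves both boundary lines and differs from the identity by $O(h)$ in $C^1$. So it is a diffeomorphism near the tip, and the same reasoning applies at a corner.
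\end{proof}

Next extend the parameter $t$ smoothly along each side, reversing its sign at one end. Use \eqref{eq:ext} in the middle of the side and patch it to the vertex charts by cutoffs in $t$. The maps being patched differ by $O(y^3)$. For a small fixed $y_0$ we obtain disjoint collars $0<y<y_0$ of the sides, in which the estimate of Lemma \ref{lem:chart} holds with a bounded $\eta$. In all these charts the Dirichlet integrand lies between $(1\mp C\eta y^2)|\nabla u|^2$, where $y$ is measured from the nearer side. The boundary term is $\int pu^2\,\dd t$ with $p=\lambda|\dot Z|$.

\subsection{The transversal problem}
Fix a parity and drop it from the notation. Norms and inner products without subscripts refer to $L^2(0,1)$. Let $\phi_p$ be the positive normalised ground state of $q_p$. Put $B(p)=\min(p,1)$ in the even case and $B(p)=1$ in the odd case. For $v\perp\phi_p$ we have
\begin{gather}
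q_p[v]\ge\tfrac{\pi^2}4\|v\|^2,\qquad q_p[v]\ge c\bigl(\|v_y\|^2+pv(0)^2\bigr),\label{eq:gap}\\
\|\partial_p\phi_p\|+\|y\phi_p\|\le\frac C{1+p},\qquad \|y\partial_y\phi_p\|^2\le CB(p),\qquad |\langle\partial_p\phi_p,v\rangle|\le\frac{Cq_p[v]^{1/2}}{(1+p)^2}.\label{eq:profile}
\end{gather}
The first bound holds because it holds on the hyperplane $v(0)=0$. For bounded $p$ the others follow from it and from the smoothness of $\phi_p$ in $p$. For large $p$, $\phi_p$ is exponentially close to $\sqrt{2p}\,\e^{-py}$. The identity $q_p(\phi_p,v)=0$ then gives $pv(0)^2\le(\frac12+o(1))\|v_y\|^2$, which proves \eqref{eq:gap}. Hence $|v(y)|\le C(p^{-1/2}+y^{1/2})q_p[v]^{1/2}$, and \eqref{eq:profile} follows by integration.

\subsection{Strips}
On a strip $(t_-,t_+)\times(0,1)$, possibly with $t_-=-\infty$, consider the form
\begin{equation}\label{eq:strip}
\iint\omega|\nabla u|^2\,\dd y\,\dd t-\int p(t)u(t,0)^2\,\dd t,\qquad u(t,\cdot)\in H^\pm,\qquad|\omega-1|\le\eta(t)y^2 .
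\end{equation}
With $\phi=\phi_{p(t)}$ and $h=\dot p/p$, write
\begin{equation}\label{eq:split}
u=f\phi+v,\qquad \dot u=g\phi+w,\qquad v,w\perp\phi,\qquad E=\|w\|^2+q_p[v].
\end{equation}
The terminals are the values of $\sqrt p\,f$ at the finite ends. The resulting block is called \emph{free}. If we require $v=0$ at the ends, it is called \emph{clamped}.

\begin{lemma}\label{lem:BO}
Let $\hat\eta=\eta+h^2$, and suppose that $\eta$ and $\hat\eta/(1+p)^2$ are smaller than a suitable absolute constant. Then both the free and the clamped block lie between the two blocks
\[
\int\Bigl[\Bigl(1+\frac{\varsigma C\hat\eta}{(1+p)^2}\Bigr)\dot f^2-\bigl(K(p)-\varsigma C\hat\eta B(p)\bigr)f^2\Bigr]\dd t,\qquad\varsigma=\pm1,
\]
with terminals $\sqrt p\,f$.
\end{lemma}
\begin{proof}
We have $\|\dot u\|^2+q_p[u]=g^2-Kf^2+E$ and $\dot f=g+\langle v,\dot\phi\rangle$. By \eqref{eq:gap} and \eqref{eq:profile},
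\[
|\dot f-g|\le\frac{C|h|\sqrt E}{1+p},\qquad \int_0^1y^2|\nabla u|^2\,\dd y\le C\Bigl(\frac{g^2}{(1+p)^2}+Bf^2+E\Bigr).
\]
In particular $g^2\ge\dot f^2-\frac14E-Ch^2(1+p)^{-2}\dot f^2$. So \eqref{eq:strip} is at least the form with $\varsigma=-1$, and (A) applies to $u\mapsto f$. For $u=f\phi$ we have $g=\dot f$ and $E=f^2\|\dot\phi\|^2\le Ch^2Bf^2$. So \eqref{eq:strip} is at most the form with $\varsigma=1$, and (A) applies to $f\mapsto f\phi$.
\end{proof}

\begin{remark}\label{rem:profile}
To match different strips we need a common profile. Let $\psi_p$ be the normalisation of $\chi(y)\e^{-py}$, where $\chi$ is a fixed cutoff supported in $[0,y_0)$ and equal to $1$ near $0$. Then $\psi_p-\phi_p=O(\e^{-cp})$ together with derivatives, for both parities. Where $p\ge c\log^2\lambda$ we may replace $\phi_p$ by $\psi_p$, or by a normalised interpolation between them over a unit $t$-interval. This adds $O(\lambda^{-\infty})(f^2+\dot f^2+E)$ to the estimates above. In our applications $\hat\eta/(1+p)^2\ge\lambda^{-C}$ there, so Lemma \ref{lem:BO} remains valid.
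\end{remark}

\begin{lemma}\label{lem:side}
Suppose in addition that the strip is finite, that $p\ge1$ and $\int p\,\dd t\ge1$, and that
\[
\delta=\int\bigl(\eta+h^2+|\dot h|+\e^{-p}\bigr)\frac{\dd t}p+\sup\frac{|h|}p
\]
is small. Then both blocks have length $\int p\,\dd t+O(\delta)$.
\end{lemma}
\begin{proof}
Put $\dd x=p\,\dd t$, $F=\sqrt p\,f$ and $b=h/(2p)$. Then
\[
\int(\dot f^2-p^2f^2)\,\dd t=\int\bigl(F_x^2-(1-b^2-b_x)F^2\bigr)\dd x-\bigl[bF^2\bigr].
\]
The other terms in Lemma \ref{lem:BO} are bounded by $C\int(\hat\eta+\e^{-p})p^{-2}(F_x^2+F^2)\,\dd x$. Apply Lemma \ref{lem:edge}.
\end{proof}

The same substitution shows that the Pr\"ufer angle of \eqref{eq:ode} increases by $\int p\,\dd t+O(\delta)$ over such an interval.

\section{Auxiliary problems in a cusp}\label{sec:cusp}

Here $p=\sigma d$, $h=d'\asymp d/s$ and $|\dot h|\le Ch^2\le C\eta$. Write $\varrho=\varrho(\sigma)$ and $h_*=h(\varrho)\asymp(\sigma\varrho)^{-1}$, so that $h_*\le C\varrho^\beta$. Since $d/s$ is nondecreasing, $p\ge s/\varrho$ for $s\ge\varrho$. Hence
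\begin{equation}\label{eq:ints}
\int_{-\infty}^t\eta\,\dd t\le Cs^\beta,\qquad \int_{p\ge1}\frac\eta p\,\dd t\le C\varrho^\beta\log\sigma,\qquad \int_{p\ge1}\frac{h^2}p\,\dd t+\sup_{p\ge1}\frac hp\le Ch_* .
\end{equation}

\subsection{The odd equation}
\begin{lemma}\label{lem:airy}
Let $\Pi$ be continuous and $p(t_1)\ge2$. The principal solution of $\ddot f+(K^-(p)+\Pi)f=0$ has, at $t_1$, the Pr\"ufer angle
\[
\frac\pi4+\int_{p=1}^{t_1}\sqrt{K^-}\,\dd t+O\Bigl(\varrho^\beta+\e^{-p(t_1)}+\int_{-\infty}^{t_1}|\Pi|\,|K^-|^{-1/2}\,\dd t\Bigr),
\]
provided that the error term is small.
\end{lemma}
\begin{proof}
Write $K=K^-(p)$. Define an increasing function $\zeta$ by $\zeta\dot\zeta^2=K$, with $\zeta=0$ at $p=1$. Let $x=\frac23|\zeta|^{3/2}$ and $Y=\dot\zeta^{1/2}\partial_t^2\dot\zeta^{-1/2}$. By Olver's theorem \cite[Chapter 11, Theorem 3.1]{Ol}, for the recessive solution the function $\dot\zeta^{1/2}f$ and its $\zeta$-derivative differ from $\operatorname{Ai}(-\zeta)$ and its derivative, relative to their envelopes, by
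\[
O\Bigl(\int_{-\infty}^{t_1}|Y+\Pi|\,|K|^{-1/2}\,\dd t\Bigr).
\]
Where $\frac12\le p\le2$, the function $K$ has bounded derivatives in the variable $h_*t$, and one simple zero with slope bounded below. There $Y=O(h_*^2)$, which contributes $O(h_*)$. Elsewhere $Y=O(h^2+|K|x^{-2})$ and $x\ge c/h_*$, which contributes $O(\varrho^\beta)$ by \eqref{eq:ints}. So $f$ has no zeros for $\zeta\le0$, and afterwards its Pr\"ufer angle follows that of $\operatorname{Ai}(-\zeta)$, which is $x+\pi/4+O(1/x)$. Returning to the normalisation $\dot f/(pf)$ costs $O(h_*+\e^{-p(t_1)})$.
\end{proof}

With $\Pi=0$ this proves the first part of Proposition \ref{prop:phases}.

\subsection{The even equation}
We prove the second part. Let the cusp have order $\gamma$, and put $K=K^+(p)$, $x=\int_{-\infty}^t\sqrt K\,\dd t$ and $F=K^{1/4}f$. Then
\[
F_{xx}+(1-Y)F=0,\qquad Y=K^{-1/4}\partial_x^2K^{1/4}.
\]
For $p\le1$ we have $K=\sigma cs^\gamma(1+\cO(s^\beta+p))$. So $K^{1/4}$ is a constant multiple of $x^{\nu+1/2}(1+\cO(s^\beta+p))$, and
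\[
Y_1:=Y-(\nu^2-\tfrac14)x^{-2}=x^{-2}O(s^\beta+p).
\]
For $p\ge1$ we have $Y_1=O(x^{-2})$. The principal solution corresponds to $F\sim x^{\nu+1/2}$. For $\nu>0$, the Volterra equation around $\sqrt xJ_\nu(x)$ has kernel at most $C(\frac x{1+x})^{1/2+\nu}(\frac{x'}{1+x'})^{1/2-\nu}|Y_1(x')|$ for $x'<x$. Hence the Pr\"ufer angle at $s_0$ equals
\[
x+\frac\pi4-\frac{\pi\nu}2+O\Bigl(\frac1\sigma+\int\frac{x|Y_1|}{1+x}\,\dd x\Bigr).
\]
Let $x_*\asymp\sigma^{1-1/\gamma}$ be the value of $x$ at $p=1$. For $x\le x_*$ we have $p\asymp(x/x_*)^{2\gamma/(2-\gamma)}$ and $s\asymp\varrho\,(x/x_*)^{2/(2-\gamma)}$. The term $s^\beta$ therefore contributes $o(\varrho^\beta)$, and the rest contributes $O(1/x_*)$. The latter constant depends only on $c$ and $\gamma$, because any region $s\ge{\rm const}$ contributes $O(1/\sigma)$. This completes the proof of Proposition \ref{prop:phases}.

\subsection{The length of a cusp}
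Now let $\sigma=\lambda$, and define $T$ by $p(T)=p_1:=\log^2\lambda$. Then $s_1:=s(T)\le p_1\varrho$.

\begin{proposition}\label{prop:cusp}
Consider the free or clamped block \eqref{eq:strip} on $t<T$, with $|\omega-1|\le C\eta y^2$, with a weight $p(1+\cO(\eta))$ in place of $p$, and with the profile $\psi$ at $T$. For every $\eps>0$ it has length $\lambda s_1+\theta^\pm(\lambda)+O(\lambda^\eps\varrho^\beta)$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:BO} the block lies between two Sturm--Liouville blocks. In each, change the variable so that the coefficient of $\dot f^2$ becomes $1$. By \eqref{eq:ints} this moves points by $O(s^\beta)$. We obtain an equation $\ddot f+(K^\pm(p)+\Pi)f=0$ on $t<T+O(s_1^\beta)$, where
\[
|\Pi|\le C\eta(p+p^2)\quad\text{(even case)},\qquad|\Pi|\le C\eta(1+p^2)\quad\text{(odd case)}.
\]
We claim that its Pr\"ufer angle at the end differs from the angle of \eqref{eq:ode} at $T$ by $O(p_1s_1^\beta)$. Note that the latter angle moves with speed $O(p_1)$ near $T$.

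In the even case $\partial_t\log K^+(p)\asymp h$ and $|\Pi|\le Chs_1^\beta K^+$. So $K^++\Pi$ lies between the translates of $K^+(p(t))$ by $\mp Cs_1^\beta$, and the claim follows from Sturm's comparison theorem. In the odd case it follows from Lemma \ref{lem:airy}, since $\int|\Pi|\,|K^-|^{-1/2}\dd t\le Cp_1s_1^\beta$.

Finally, by \eqref{eq:ints} and the observation after Lemma \ref{lem:side}, the angle of \eqref{eq:ode} increases by $\lambda(s_0-s_1)+O(\varrho^\beta)$ between $s_1$ and $s_0$.
\end{proof}

\section{Auxiliary problems in a sector. Peters solutions}\label{sec:sector}

At a corner we translate $t$ so that $r:=\lambda s=\e^{at}$ and $p=ar$. Constants in this section are uniform for $a$ in compact subsets of $(0,\pi]$. We write $\theta$ for $\theta^\pm$.

\subsection{Peters solutions}
The following solutions go back to Peters \cite{Pe}. As we need the angle $2\pi$, we construct them by the classical reduction to a difference equation. Let $W=\Im\exp\bigl(\ii(r\e^{\ii ay}+\theta)\bigr)$, and let $\chi(y)$ be a cutoff supported in $[0,\frac12)$ and equal to $1$ near $0$.

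\begin{lemma}\label{lem:peters}
There is a harmonic function $U$ on $\R\times(0,1)$ with $U_y+pU=0$ on $y=0$, and with $U_y=0$ (even case) or $U=0$ (odd case) on $y=1$, that has the following properties for every $\delta<1/2$. As $r\to0$, $\nabla U=O(r^\delta)$. As $r\to\infty$, the function $U-\chi W$ and its first derivatives in $(t,y)$ are $O(r^{-\delta})$.
\end{lemma}
\begin{proof}
The function $L(\xi)=\log\bigl(\tan(a\xi)/\tan(\pi\xi/2)\bigr)$ is holomorphic for $|\Re\xi|<1/2$, real on the imaginary axis, and exponentially decaying. For $0<\Re\xi<1$ put
\[
\Lambda(\xi)=\frac1{2\ii}\int_{-\ii\infty}^{\ii\infty}L(\xi')\cot\pi(\xi'-\xi)\,\dd\xi' .
\]
Moving the contour continues $\Lambda$ to $-\frac12<\Re\xi<\frac32$ and shows that $\Lambda(\xi+1)-\Lambda(\xi)=L(\xi)$. Since $\int_\R\log\tanh(a|x|)\,\dd x=-\pi^2/(4a)$, we have $\Lambda\to\mp\ii(\frac{\pi^2}{8a}-\frac\pi4)$ exponentially fast as $\Im\xi\to\pm\infty$. Set
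\[
\Psi^+=\e^{\Lambda}\cos\frac{\pi\xi}2,\quad \Psi^-=\e^{-\Lambda}\sin\frac{\pi\xi}2,\quad C^+=\frac{\cos(a\xi(1-y))}{\cos(a\xi)},\quad C^-=\frac{\sin(a\xi(1-y))}{\sin(a\xi)}.
\]
Then $\Psi^\pm(\xi)=\sin(\pi\xi/2+\theta^\pm)(1+O(\e^{-c|\xi|}))$ for large $|\Im\xi|$, and
\begin{equation}\label{eq:diff}
\Psi^+(\xi+1)=-\tan(a\xi)\Psi^+(\xi),\qquad\Psi^-(\xi+1)=\cot(a\xi)\Psi^-(\xi).
\end{equation}
For $0<\delta<1/2$ define $U=\chi W+\tilde U$, where
\[
\tilde U=\frac1{2\pi\ii}\int_{\Re\xi=\delta}r^{-\xi}\,\Gamma(\xi)\Bigl[\Psi^\pm C^\pm-\chi(y)\sin\bigl(\xi(\tfrac\pi2-ay)+\theta\bigr)\Bigr]\dd\xi .
\]
The integrand and its derivatives decay exponentially, uniformly for $y\in[0,1]$. This gives the estimate as $r\to\infty$. For $y>0$ the two terms converge separately, and the second gives $-\chi W$ by Mellin's formula for the exponential. So $U$ is harmonic and satisfies the condition at $y=1$.

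At $y=0$ the integrand contains $\Gamma(\xi)\tilde\Psi(\xi)$, where $\tilde\Psi=\Psi^\pm-\sin(\pi\xi/2+\theta)$. By \eqref{eq:diff}, applying $-\partial_y$ replaces this by $a\Gamma(\xi+1)\tilde\Psi(\xi+1)$. Shifting the contour by $1$ gives $-\tilde U_y=p\tilde U$, and $W$ satisfies the same condition. Finally, moving the contour to $\Re\xi=-\delta$ crosses only the pole at $0$. This gives $U=\Psi^\pm(0)+O(r^\delta)$ as $r\to0$, together with derivatives.
\end{proof}

Decompose $U$ as in \eqref{eq:split}, marking its components by the subscript $U$. For every $\eps>0$, as $r\to\infty$,
\begin{equation}\label{eq:U}
\sqrt{2p}\,f_U=\sin(r+\theta)+O(r^{-1}),\qquad\sqrt{2/p}\,g_U=\cos(r+\theta)+O(r^{-1}),\qquad E_U=O(r^{-1+\eps}).
\end{equation}
Indeed, on the support of $\chi$ we have
\[
W=\e^{-py}\sin(r+\theta)+W_1,\qquad \dot W=p\,\e^{-py}\cos(r+\theta)+O(\e^{-cry}),
\]
where $r|W_1|+|\partial_yW_1|\le C\e^{-cry}$. The boundary condition for $\tilde U$ gives $|\tilde U|\le Cr^{-\delta}(y+r^{-1})$. Integrating against $\phi$ yields \eqref{eq:U}.

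\subsection{The truncated sector}
\begin{lemma}\label{lem:core}
Let $M=\e^{aT}$ satisfy $M+\theta=\pi(l+\frac12)$ with a large integer $l$. Consider the free or clamped block \eqref{eq:strip} on $t<T$ with $\omega=1$. It is nondegenerate on $\ker\ft$, and for every $\eps>0$ it is equivalent to a stub of length $M+\theta+O(M^{-1+\eps})$.
\end{lemma}
\begin{proof}
We interpolate between the two blocks by adding $b\|v(T)\|^2$ to the form, where $0\le b\le\infty$. The resulting form $Q$ is coercive plus compact. Let $u$ be $Q$-orthogonal to $\ker\ft$. Then $u$ is harmonic and satisfies the boundary conditions of Lemma \ref{lem:peters}. With $D=\langle v,w\rangle$, differentiation of \eqref{eq:split} gives
\begin{equation}\label{eq:system}
\dot f=g+\langle v,\dot\phi\rangle,\qquad\dot g=-Kf+\langle w,\dot\phi\rangle,\qquad\dot D=E-g\langle v,\dot\phi\rangle-f\langle w,\dot\phi\rangle .
\end{equation}
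By Green's formula,
\begin{equation}\label{eq:green}
D+fg=\int_{-\infty}^t\bigl(\|\dot u\|^2+q_p[u]\bigr)\dd t .
\end{equation}
The functional $Q(u,\cdot)$ is a multiple of the terminal, and testing with multiples of $\phi$ shows that $Q[u]=f(T)g(T)$. Hence $D(T-0)\le0$.

\emph{Step 1: an a priori bound.} We work on $t\ge t_0$, with $t_0$ large and fixed. Put
\[
k=\sqrt K,\qquad J=kf^2+g^2/k,\qquad A^2=J(T),\qquad G(t)=\int_t^TE\,\dd t .
\]
By \eqref{eq:profile}, $|\langle v,\dot\phi\rangle|\le C\sqrt E/p$ and $|\langle w,\dot\phi\rangle|\le C\sqrt E$. The quantity $J+\dot kk^{-2}fg$ is comparable to $J$, and by \eqref{eq:system} its derivative is $O(J/p+\sqrt{JE/p})$. Gr\"onwall's inequality and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:J}
J(t)\le C\bigl(A^2+G(t)/p(t)\bigr).
\end{equation}
Also $\dot D\ge(1-\frac\eps2)E-CJ/p$. Integrate this over $(t,T)$, use \eqref{eq:J}, and increase $t_0$ to absorb the term $CG/p^2$. We obtain
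\begin{equation}\label{eq:G}
(1-\eps)G(t)\le-D(t)+CA^2/p(t).
\end{equation}
By \eqref{eq:gap}, $|D|\le E/\pi\le-\dot G/a$. So \eqref{eq:G} is a differential inequality, and it yields
\begin{equation}\label{eq:decay}
G(t)\le C\bigl(A^2+G(t_0)\bigr)p(t)^{-1+\eps}.
\end{equation}

To bound $G(t_0)$ we use a Rellich identity. The function $\mathcal H=\|\dot u\|^2-q_p[u]$ is integrable at $-\infty$ and has derivative $ap\,u(t,0)^2$. Hence $\mathcal H(t)=a\int_{-\infty}^tpu(\cdot,0)^2$, which is nondecreasing. By \eqref{eq:green}, $-D\le\mathcal H/a+J$. Together with \eqref{eq:J} and \eqref{eq:G} this gives
\[
G(t_0)\le C\bigl(A^2+\mathcal H(t_0)\bigr).
\]
On the other hand, for $t\ge t_0$,
\[
\mathcal H(t_0)\le\mathcal H(t)\le kJ+E\le C(pA^2+G+E).
\]
Averaging over $[t_1,t_1+1]$, we find $G(t_0)\le C(p(t_1)A^2+G(t_1))$. By \eqref{eq:decay}, for a large fixed $t_1$ the last term can be absorbed. Therefore
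\begin{equation}\label{eq:apriori}
J(t)\le CA^2,\qquad G(t)\le CA^2p(t)^{-1+\eps}.
\end{equation}
In particular $A=0$ implies $u=0$, by unique continuation.

\emph{Step 2: the Schur complement.} Green's formula gives $\langle u,\dot U\rangle=\langle\dot u,U\rangle$ for all $t<T$. Thus $\mathcal W=fg_U-gf_U$ satisfies $|\mathcal W|\le C\sqrt{EE_U}$. By \eqref{eq:system} for $u$ and $U$,
\[
|\dot{\mathcal W}|\le C\bigl(\sqrt{EJ_U/p}+\sqrt{E_UJ/p}\,\bigr).
\]
Integrating both bounds over $[T-1,T]$ and using \eqref{eq:U} and \eqref{eq:apriori}, we get $|\mathcal W(T)|\le CAM^{-1+\eps}$. Since $\cos(M+\theta)=0$, this means that $|g(T)|\le C\sqrt p\,AM^{-1+\eps}$. Consequently $f(T)\ne0$ unless $u=0$, and $Q[u]/(\ft u)^2=g/(pf)=O(M^{-1+\eps})$ at $T$. So the block is nondegenerate on $\ker\ft$. It is equivalent to a stub of length $\pi(l'+\frac12)+O(M^{-1+\eps})$, where $l'$ is its Dirichlet index.

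\emph{Step 3: $l'=l$.} Fix $l$ and vary $a$ and $b$, adjusting $M$ accordingly. The eigenvalues of the problem on $\ker\ft$ depend continuously on these parameters; at $b=\infty$ this is monotone convergence of forms. Nondegeneracy then shows that $l'$ is constant. We may therefore assume $a=\pi/2$, so that $\theta^+=\pi/2$ and $\theta^-=0$.

The map $\tanh\bigl(\frac\pi4(t+\ii(1-y))\bigr)$ identifies $\R\times(0,1)$ with a half of the unit disk. The even and odd Steklov problems for the disk become \eqref{eq:strip} with $\omega=1$ and $p=\frac\pi2\lambda/\cosh(\pi t/2)$. Their eigenvalues are $0,1,2,\dots$ and $1,2,\dots$ respectively, so for half-integer $\lambda$ the index is $\lfloor\lambda+2\theta/\pi\rfloor$.

Cut this strip at the two points where $p=aM$. Clamping the three pieces bounds the index from below, and freeing them bounds it from above. Let $\lambda\to\infty$ with $M$ fixed. The forms on the end pieces converge in norm to those considered above. By Lemma \ref{lem:side}, the middle piece has length $\pi\lambda-2M+O(1/M)$. The glued form therefore lies between Dirichlet intervals of lengths $\pi\lambda+2\theta+2\pi(l'-l)+O(M^{-1+\eps})$. Its index is $\lfloor\lambda+2\theta/\pi\rfloor+2(l'-l)$, so $l'=l$.
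\end{proof}

\subsection{The length of a curvilinear corner}
Choose $T$ so that $s_1=s(T)$ is within $O(1/\lambda)$ of a sufficiently small constant, and so that $R=\lambda s_1$ satisfies $\dist(R+\theta^\pm,\pi\Z)\ge\pi/4$ for both signs. This is possible because two open arcs of length $\pi/2$ cannot cover $\R/\pi\Z$.

\begin{proposition}\label{prop:corner}
Consider the free or clamped block \eqref{eq:strip} on $t<T$, with $|\omega-1|\le Cs^\beta y^2$ and with the profile $\psi$ at $T$. For every $\eps>0$ it has length $R+\theta^\pm+O(\lambda^{-\beta+\eps})$.
\end{proposition}
\begin{proof}
Let $\tau_*$ be a small constant and let $j\le T-2$ be a large integer. We first record a crude estimate. If $\omega=1$ for $t<j$ and $|\omega-1|\le2\tau_*y^2$ for $t>j$, then the block has length
\begin{equation}\label{eq:crude}
R+\theta+O\bigl(\e^{-(1-\eps)aj}\bigr).
\end{equation}
To see this, cut it at the largest $M\le\e^{aj}$ allowed in Lemma \ref{lem:core}, clamp or free the pieces, and apply Lemmas \ref{lem:core} and \ref{lem:side}. Fix $j_0$ so large that the error in \eqref{eq:crude} is below $1/100$ for $j\ge j_0$. For $j=j_0$ the inner piece is nondegenerate and independent of $\lambda$. Hence, for small $\tau_*$, the error remains below $1/10$ if we only assume $|\omega-1|\le2\tau_*y^2$ everywhere.

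For $j_0<j\le T-2$ let $P_j[u]=\iint_{t>j}y^2|\nabla u|^2$, and let $P_{j_0}$ be the same integral over the whole strip. Put $\tau_j=C(\e^{aj}/\lambda)^\beta$, and let $Q$ be the form with $\omega=1$. For a suitable $C$, the given form lies between $Q\pm\sum_j\tau_jP_j$. If $s_1$ is small, then $\sum_j\tau_j\le\tau_*/2$.

Fix a sign and add the terms one at a time, starting from the largest $j$. That is, consider $Q_j=Q\pm\sum_{i\ge j}\tau_iP_i$. By the crude estimate, Lemma \ref{lem:linear} applies to $Q_{j+1}$ and $P=\tau_*P_j$, with $\delta\le C\e^{-(1-\eps)aj}$. Its hypothesis on kernels holds: a kernel element with $P_j[u]=0$ and $\ft u=0$ vanishes for $t>j$, and hence everywhere by unique continuation. So the lengths of $Q_j$ and $Q_{j+1}$ differ by at most $C\tau_j\e^{-(1-\eps)aj}$. As $\beta\le1$, these bounds sum to $O(\lambda^{-\beta+\eps})$. Finally, \eqref{eq:crude} with the largest $j$ shows that $Q$ has length $R+\theta+O(\lambda^{-1+\eps})$.
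\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}
Suppose first that $d(s_k)\le Cs_k^2$ at some cusp, along a sequence $s_k\to0$. Bump functions of $s$ supported in $[s_k/2,s_k]$ have Dirichlet integral $O(d(s_k)/s_k)$ and boundary integral at least $cs_k$. A subsequence has disjoint supports, so the $\lambda_m$ are bounded.

Now let $d/s^2\to\infty$ at every cusp, let $\lambda$ be large, and put $\delta=\lambda^\eps\cE(\lambda)$ with $\eps$ small. Cut each vertex chart at the point $t=T_j$ chosen in Section \ref{sec:cusp} or \ref{sec:sector}, and denote the corresponding arc length by $s_{1,j}$. We retain the vertex regions $t<T_j$ and the parts of the side collars between them.

Bound $Q_\lambda$ from above and from below by replacing the Dirichlet integrand with $(1\pm C\eta y^2)|\nabla u|^2$. At a cusp, also replace the weights on both sides by the common weight $\lambda d(1\mp C\eta)$ for $t\le T_j$, returning to the true weights by a cutoff on $[T_j,T_j+1]$. The forms in the vertex regions are now symmetric under $y\mapsto2-y$. The substitution
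\[
u^\pm(t,y)=\bigl(u(t,y)\pm u(t,2-y)\bigr)/\sqrt2,\qquad0<y<1,
\]
splits each of them into an even and an odd block \eqref{eq:strip}. We use the profile $\psi_p$ along the collars and at all cuts, as in Remark \ref{rem:profile}. The terminals are then related exactly as in the graph $\Gamma$ of subsection \ref{ss:graph}.

For an upper bound on $N(\lambda)$, take the smaller form, discard the nonnegative contribution of the rest of $\Pol$, and use the free blocks, with no condition at $y=y_0$ in the collars. For a lower bound, take the larger form and the clamped blocks, with the Dirichlet condition at $y=y_0$. Functions in the glued clamped blocks have matching traces on the cuts, and they extend by zero to $\Pol$.

By Propositions \ref{prop:cusp} and \ref{prop:corner}, the vertex blocks have lengths $\lambda s_{1,j}+\theta_j^\pm(\lambda)+O(\delta)$. A collar is brought to width $1$ by a dilation. This preserves the terminals and multiplies $\eta$ by $y_0^2$, so Lemma \ref{lem:side} applies if $y_0$ is small. Near a cusp $h^2+|\dot h|\le C\eta$, so by \eqref{eq:ints} the error in that lemma is $O(\delta)$. The rest of the collar contributes $O(1/\lambda)$. The modification of the weights and the difference between the arc lengths on the two sides of a cusp change $\int p\,\dd t$ by $O(s_{1,j}^{\beta_j}\log^2\lambda)$. So the $j$-th collar has length $\lambda(\ell_j-s_{1,j-1}-s_{1,j})+O(\delta)$.

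Lemma \ref{lem:graph} now gives
\begin{equation}\label{eq:final}
\cN(\bmu(\lambda),\bX(\lambda)-C\delta)\le N(\lambda)\le\cN(\bmu(\lambda),\bX(\lambda)+C\delta).
\end{equation}
In particular $N(\lambda)$ is finite, and the spectrum is discrete. By \eqref{eq:stab},
\[
N^q(\lambda-C\delta)\le N(\lambda)\le N^q(\lambda+C\delta).
\]
Taking $\lambda=\lambda_m$ in the first inequality and $\lambda\downarrow\lambda_m$ in the second proves the theorem. \qed

\subsection{Proof of Corollary \ref{cor:power}}
Dirichlet--Neumann bracketing at the vertices gives $\cN(\bmu,\bX)=\pi^{-1}\sum X_j+O(1)$. Hence, by \eqref{eq:final},
\[
N(\lambda)=\frac{|\partial\Pol|}\pi\lambda+\frac1\pi\sum_j\bigl(\theta_j^+(\lambda)+\theta_j^-(\lambda)\bigr)+O(1).
\]
Proposition \ref{prop:phases} and \eqref{eq:I} yield the stated expansion. In particular $\lambda_m\asymp m$. Since $\varrho_j(\lambda)\asymp\lambda^{-1/\gamma_j}$, the eigenvalue estimate follows from Theorem \ref{thm:main}. \qed

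\subsection{Proof of Proposition \ref{prop:sharp}}
Take a one-gon with $d=s^\gamma$, whose chosen side bends away from the domain with curvature $bs^{\beta-1}$ near the tip. Here $b$ is a large constant. Measuring the width from the other side gives a second description $(\tilde s,\tilde d)$ of the same cusp. At corresponding points,
\[
\dd\tilde s=\bigl(1+2bs^{\beta+\gamma-1}+O(s^{2\gamma-2})\bigr)\dd s,\qquad\tilde d=d\bigl(1+O(s^{2\gamma-2})\bigr),
\]
with constants independent of $b$ for sufficiently small $s$. We have $k^+-\sigma=\sigma\kappa(\sigma d)$, where $\kappa$ is positive, $\kappa(p)\sim p^{-1/2}$ at $0$, and $\kappa$ decays exponentially at infinity. Proposition \ref{prop:phases} and scaling therefore give
\[
\tilde\theta^+-\theta^+=(c'b+o(1))\sigma^{-\beta/\gamma}+O(\sigma^{1/\gamma-1}),\qquad\tilde\theta^--\theta^-=o(1),
\]
where $c'>0$ and the $O$-constant are independent of $b$. As $\beta\le\gamma-1$, for large $b$ the first term dominates the error terms, including those in Proposition \ref{prop:phases}.

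For $n=1$, equation \eqref{eq:secular} reads $\cos X=\sin\mu$. Its roots form two families,
\[
\sigma\ell+2\theta^+\in\pi+2\pi\Z\qquad\text{and}\qquad\sigma\ell+2\theta^-\in2\pi\Z .
\]
The functions $I^\pm$ have derivatives tending to zero, and $I^+-I^-\to\infty$. So infinitely many roots of the first family stay a fixed distance away from the second family, in both descriptions. Each such root is at distance at least $c\sigma^{-\beta/\gamma}$ from all quasi-eigenvalues of the other description. Thus $|\sigma_m-\tilde\sigma_m|\ge cm^{-\beta/\gamma}$ for infinitely many $m$, and at least one of the two descriptions has the required property. \qed

\end{document}
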